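# Strict transfer operator approaches exist exactly for the non-compact hyperbolic orbisurfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a geometrically finite Fuchsian group with hyperbolic elements admits a strict transfer operator approach, in the sense of Fedosova and Pohl, if and only if it is not cocompact. This removes Condition (A) from the existence theorem of Pohl and Wabnitz and shows that its non-compactness hypothesis is necessary. For cocompact groups we construct an exact coding of the closed geodesics in which a hyperbolic element plays the role of a cusp. Hence the twisted Selberg zeta functions of all these groups are Fredholm determinants of transfer operators, with no correction factor.

## 1. Introduction

Throughout, Γ ⊂ PSL₂(ℝ) is a geometrically finite Fuchsian group containing a hyperbolic element. Torsion is allowed. A finite-dimensional representation χ: Γ → GL(V) has *non-expanding cusp monodromy* (NECM) if all eigenvalues of χ(p) have modulus 1 for every parabolic p ∈ Γ. For such χ the Selberg zeta function

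$$Z_{\Gamma,\chi}(s)=\prod_{[g]}\prod_{k\ge0}\det\big(1-\chi(g)e^{-(s+k)\ell(g)}\big)$$

converges for large Re s [FP]. Here [g] runs over the primitive hyperbolic conjugacy classes, and ℓ is the translation length.

### Known results

Fedosova and Pohl introduced *strict transfer operator approaches*, which we recall in §2. They proved the following.

**Theorem FP** ([FP, Theorem 4.2]). *If Γ admits a strict transfer operator approach and χ has NECM, then the associated transfer operators $\mathcal L_{s,\chi}$ are nuclear of order 0 for large Re s, extend meromorphically in s to ℂ, and satisfy $Z_{\Gamma,\chi}(s)=\det(1-\mathcal L_{s,\chi})$.*

The best existence result is due to Wabnitz [W, Theorem A], building on Pohl–Wabnitz [PW] and on Pohl's cusp expansion [P1]. It gives a strict approach when Γ is non-cocompact and satisfies **Condition (A)**: the summit of each relevant isometric circle lies in the interior of the corresponding side of the Ford region. This is a proper restriction; see [W, §3]. Pohl's survey of July 2026 [P2, §4] describes this theorem as the state of the art. Citing ongoing work, it records the expectation that all non-cocompact groups admit a strict approach.

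The framework of [FP] also allows cocompact groups, and [FP, §1] suggests that its hypothesis may be no severe restriction at all. For cocompact groups, the operators of Pollicott [Po] and Morita [Mo] code some geodesics more than once. They therefore represent the zeta function only up to a correction factor.

### New results

**Theorem 1.** *Γ admits a strict transfer operator approach if and only if Γ is not cocompact. More precisely:*

*(a) Every non-cocompact Γ admits one, with the explicit structure tuple of §4.*

*(b) If Γ is cocompact, no finite contracting Γ-graph (§2) codes each hyperbolic conjugacy class exactly once. If such a graph codes each class at least once, then $\det(1-\mathcal L_{s,1})<Z_{\Gamma,1}(s)$ for all large real s.*

A strict approach permits infinite families of branches qⁿg only when q is parabolic. Allowing a hyperbolic q removes the obstruction in (b).

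**Theorem 2.** *Let Γ be cocompact and let h ∈ Γ be any primitive hyperbolic element. There is a contracting Γ-graph that codes each hyperbolic class exactly once. Its edges consist of finitely many single edges and finitely many families with labels qⁿg, n ≥ 0, where q is conjugate to h.*

*For every finite-dimensional χ, its transfer operators form a meromorphic family on ℂ of nuclear operators of order 0, and $Z_{\Gamma,\chi}(s)=\det(1-\mathcal L_{s,\chi})$.*

Theorem 1(a), Theorem FP and Theorem 2 together give:

**Corollary 3.** *For every Γ and every χ with NECM, $Z_{\Gamma,\chi}$ is the Fredholm determinant of a meromorphic family of transfer operators. In particular it continues meromorphically to ℂ.*

Thus the continuation theorem of [FP] now holds unconditionally. For cocompact Γ, or for unitary χ, the continuation itself is available by other methods; see [F], [DP] and [P2].

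We write Λ for the limit set, Ω = S¹∖Λ, and g⁺, g⁻ for the attracting and repelling fixed points of a hyperbolic g. For I ⊂ S¹, let $I_{\rm st}$ be the set of points of I ∩ Λ that are not parabolic fixed points. We use freely that, for non-elementary Γ, the pairs (g⁺,g⁻) are dense in Λ×Λ.

## 2. Graphs and structure tuples

A **Γ-graph** G is a directed graph with finitely many vertices and countably many edges, each edge e carrying a label $g_e\in\Gamma$. It is *finite* if it has finitely many edges. A path $w=e_1\cdots e_n$ has label $g_w=g_{e_1}\cdots g_{e_n}$. A *cycle* is a nonempty closed path up to rotation. It *codes* the conjugacy class $[g_w]$.

- G is **exact** if $w\mapsto[g_w]$ is a bijection from cycles onto hyperbolic classes. Primitive cycles then correspond to primitive classes.
- G is **contracting** if there are bounded simply connected domains $E_a\subset\mathbb C$ such that, for each vertex a, the sets $g_e\overline{E_b}$ for the edges e: a→b lie in one compact subset of $E_a$.

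The transfer operator of a contracting graph is

$$(\mathcal L_{s,\chi}f)_b(z)=\sum_{e:\,a\to b}g_e'(z)^s\,\chi(g_e)^{-1}f_a(g_ez).$$

Here each $f_a$ is V-valued, continuous on $\overline{E_a}$ and holomorphic on $E_a$. In our constructions the $E_a$ are discs centred on ℝ, and $\log g_e'$ is taken real on ℝ.

For finite G, these operators form an entire family of nuclear operators of order 0. By Ruelle's trace formula [Ru], a closed path w of length n contributes $\operatorname{tr}(\chi(g_w)^{-1})\,e^{-s\ell(g_w)}/(1-e^{-\ell(g_w)})$ to $\operatorname{tr}\mathcal L_{s,\chi}^n$. Hence, for large Re s,

$$\det(1-\mathcal L_{s,\chi})=\prod_{w\text{ primitive cycle}}\ \prod_{k\ge0}\det\big(1-\chi(g_w)^{-1}e^{-(s+k)\ell(g_w)}\big).\tag{1}$$

### Strict approaches

A *structure tuple* consists of a finite set A, intervals $I_a$, finite sets $C_{a,b}\subset\Gamma$, finite sets $P_{a,b}$ of parabolic elements of Γ, and an element $g_p\in\Gamma$ for each a, b and $p\in P_{a,b}$. Its graph has vertex set A. The edges b→a have the labels $g^{-1}$ for $g\in C_{a,b}$, and $p^{-n}g_p^{-1}$ for $p\in P_{a,b}$ and n ≥ 1.

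The tuple is a **strict transfer operator approach** if it has Properties 1–5 of [FP, §4]. In graph language, and up to conjugating Γ, these read as follows.

**(S1)** (Property 1.) Each $I_{a,\rm st}$ is the disjoint union of the sets $g_eI_{b,\rm st}$ over the edges e: a→b. No $P_{a,b}$ contains both p and pⁿ with n ≥ 2.

**(S2)** (Properties 2–4.) Let Perₙ consist of the elements $g_w^{-1}$ for closed paths w of length n. The Perₙ are disjoint and consist of hyperbolic elements. Their union contains the primitive root of each of its elements. The class of the m-th power of a primitive hyperbolic element meets exactly one Perₙ, and does so in exactly n/m elements.

**(S3)** (Property 5.) The graph is contracting with $E_a\supset\overline{I_a}$. For $p\in P_{a,b}$, the set $g_p^{-1}\overline{E_a}$ omits the fixed point of p.

In (S2), elements arising from different closed paths must be counted separately. Otherwise two disjoint copies of a tuple would again qualify, with determinant Z². Neither part of Theorem 1 relies on this convention. In (a), different closed paths will have different labels. Part (b) rules out the determinant identity itself.

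### Two constructions

**Quotients.** Let Γ act on a directed graph $\tilde G$ without closed paths, freely on vertices and with finitely many vertex orbits. Choose orbit representatives $c_a$. The *quotient* G has an edge a→b labelled g for each edge $c_a\to gc_b$. Lifting closed paths gives:

> **(Q)** The cycles of G that code [g] correspond to the bi-infinite paths of $\tilde G$ that g translates forward, taken up to shift and modulo the centralizer of g.

**Acceleration** (compare [MP, PW]). Let G be finite, and let K be a set of edges forming vertex-disjoint simple cycles. Define $G_K$ to have the same vertices, and one edge for each path $\kappa_1\cdots\kappa_je$ with j ≥ 0, $\kappa_i\in K$ and e ∉ K. This edge carries the label of the path.

Cutting a cycle after each edge outside K gives a bijection between the cycles of G not contained in K and the cycles of $G_K$. It preserves the coded class. If a lies on a K-cycle whose label, read from a, is q, then the edges of $G_K$ leaving a form finitely many families with labels qⁿg, n ≥ 0.

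## 3. A tree of arcs

In this section Γ is non-elementary and non-cocompact. We write $\bar\varepsilon$ for the reverse of an oriented edge ε.

**Proposition 4.** *There is a Γ-invariant, locally finite geodesic tree T ⊂ ℍ, compact modulo Γ, whose vertices have valence at least 3. There is also an equivariant assignment of an open arc I(ε) ⊂ S¹ to each oriented edge ε, with the following properties.*

**(T1)** *$I(\bar\varepsilon)$ is the interior of the complement of I(ε), and I(ε) meets Λ.*

**(T2)** *The arcs of the edges leaving a vertex are pairwise disjoint. Each component of the complement of their union is either a parabolic fixed point or a nondegenerate closed arc in Ω.*

The proof uses the Voronoi–Delaunay duality of Epstein–Penner [EP], Bowditch–Epstein [BE] and Kojima [K].

*Proof.* **The ends.** Take the closed half-plane over each component of Ω, and an invariant family of small closed horodiscs at the parabolic fixed points. By the structure theory of finitely generated Fuchsian groups [B, Ch. 10], we may arrange that:

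- these sets form a locally finite family;
- their closures in ℍ ∪ S¹ are pairwise disjoint;
- the complement of their union is relatively compact modulo Γ.

Use the hyperboloid model, with ⟨x,y⟩ = x₀y₀ − x₁y₁ − x₂y₂. Each of our sets determines a vector v, and we denote the set by $B_v$. Let $d_v$ be the signed distance to $\partial B_v$, negative inside. The vector is determined by

- $\langle z,v\rangle=e^{d_v(z)}$, with v lightlike, for a horodisc;
- $\langle z,v\rangle=\sinh d_v(z)$, with v spacelike, for a half-plane.

Let $D_v\subset S^1$ be the ideal boundary of $B_v$. It is a point or a closed arc, and the $D_v$ are pairwise disjoint.

**The graph.** Put $f(z)=\min_v\langle z,v\rangle$ and $W_v=\{z:\langle z,v\rangle=f(z)\}$. Locally the minimum involves only finitely many v. So the $W_v$ form a locally finite cover of ℍ by closed convex sets. Let T be the set where the minimum is attained at least twice. Then $T=\bigcup\partial W_v$.

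The vector v is the only minimizer on $\{d_v\le-1\}$, because every other vector gives a value at least sinh 1 there. If $B_v$ is a half-plane, v is the only minimizer on all of $B_v$. Hence T is compact modulo Γ, and f > 0 on T.

The function f is bounded above, so $W_v$ lies within bounded distance of $B_v$. Its ideal boundary is therefore exactly $D_v$. In the Klein model, $\partial W_v$ is a Jordan curve with the point or arc $D_v$ removed, so it is connected. Distinct cells meet only along their boundaries. A separation of T would thus split the cells into two families with disjoint closed unions. As ℍ is connected, so is T.

Where exactly two vectors v, w minimize, T is locally the geodesic $(v-w)^\perp\cap\mathbb H$. The set $W_v\cap W_w$ is bounded, since $D_v\cap D_w=\emptyset$. So T is a graph with compact geodesic edges, whose vertices are the points with at least three minimizers.

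**The picture at a vertex.** Move a vertex to (1,0,0) and use the Klein disc. The minimizers are $v_i=c(1,u_i)$ for 1 ≤ i ≤ k, with c > 0 and $u_i\in\mathbb R^2$, $|u_i|\ge1$. Their ideal boundaries are

$$D_i=\{x\in S^1:x\cdot u_i\ge1\}.$$

If $|u_i|=1$, then $u_i$ is a parabolic fixed point. Every x ∈ S¹ with $x\cdot u_i>1$ lies in Ω.

For $x=u_i/|u_i|$ and j ≠ i, we have $x\cdot u_i\ge1>x\cdot u_j$. Thus the $u_i$ are the vertices of a convex k-gon Q. Near the origin, $W_{v_i}$ is the set where $x\cdot u_i$ is maximal. So exactly k edges leave the vertex, along the outer normals of the sides of Q.

Every side $[u_i,u_j]$ of Q meets the open unit disc. Otherwise let u be its point nearest the origin. Then |u| ≥ 1 and $u/|u|\in D_i\cap D_j$, which is impossible. Since $|u_i|,|u_j|\ge1$, the side contains the whole chord cut out by its line. This chord is the geodesic $\operatorname{span}(v_i,v_j)\cap\mathbb H$. We call it the *wall* of the corresponding edge ε.

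The complete geodesic containing ε is the diameter normal to this chord, so its endpoints lie on opposite sides of the wall. Let I(ε) be the open arc bounded by the endpoints of the wall that contains the forward endpoint of this geodesic. This definition does not depend on the chart. So it is equivariant, and $I(\bar\varepsilon)$ is the complementary arc. In our chart, I(ε) is the part of S¹ beyond the side $[u_i,u_j]$.

Let x, x′ be the endpoints of the chord, with x nearer to $u_i$. Then $u_i=x+t(x-x')$ with t ≥ 0, so $x\in D_i$. Likewise $x'\in D_j$. If I(ε) missed Λ, both points would lie in the closure of one component of Ω. This contradicts the disjointness of the $D_v$, and (T1) follows.

Consider the open cap of the disc beyond one side of Q. It is connected, and it misses every other chord, because those chords lie in Q. It also has points on the inner side of every other chord. Hence the caps, and so the arcs, are pairwise disjoint. The complement of the arcs is Q ∩ S¹.

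Write a point of Q ∩ S¹ as a convex combination $x=\sum t_iu_i$. Then $1=\sum t_i\,x\cdot u_i$, and at most one of the numbers $x\cdot u_i$ is at least 1. So either x is a vertex of Q, and hence a parabolic point, or $x\cdot u_i>1$ for some i. Each component of Q ∩ S¹ lies in a single $D_i$. It is therefore a parabolic point or a subset of Ω. A one-point component is a common endpoint of two arcs, so it lies on two sides and is a vertex of Q. This proves (T2).

Finally, call ε′ a *successor* of ε if it starts where ε ends and $\varepsilon'\ne\bar\varepsilon$. By (T1), (T2) and k ≥ 3,

$$I(\varepsilon')\subsetneq I(\varepsilon),\qquad I(\varepsilon)_{\rm st}=\bigsqcup_{\varepsilon'\text{ successor of }\varepsilon}I(\varepsilon')_{\rm st}.\tag{2}$$

Strict nesting excludes circuits, so T is a tree. ∎

For a lattice with one cusp, Condition (A) says that each edge of T crosses its own wall. The proof above needs only that the geodesic *containing* the edge does so, and this always holds.

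## 4. Proof of Theorem 1(a)

If Γ is elementary, it is either ⟨h⟩ or infinite dihedral with translation subgroup ⟨h⟩. In the first case take two vertices, with loops labelled h and h⁻¹. In the second, h is conjugate to h⁻¹, and we take one vertex with a loop labelled h. Small intervals and discs about the attracting fixed points satisfy (S1)–(S3).

Now let Γ be non-elementary, and take T from Proposition 4. Since Γ preserves orientation, it acts freely on oriented edges.

### The graph

A *turn* is a pair τ = (ε,ε′) with ε′ a successor of ε. Put I(τ) = I(ε′). Orient S¹. Call τ a *left turn* if I(ε) and I(ε′) share their left endpoint, and a *right turn* if they share their right endpoint. By (2), no turn is both. A turn may be neither.

By (T2), a shared endpoint is parabolic. Conversely, suppose that the left endpoint of I(ε) is parabolic. Then (T2), applied at the two ends of ε, shows that ε is the first edge of exactly one left turn and the second edge of exactly one left turn. The same holds on the right.

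Let $\tilde G$ have the turns as vertices, with edges (ε,ε′)→(ε′,ε″). Let G be its finite quotient. Let K be the set of edges joining two left turns or two right turns. By the previous paragraph, K forms vertex-disjoint simple cycles in G. We show that $G_K$, with $I_a=I(\tau_a)$ for suitable representatives $\tau_a$, is the graph of a strict approach.

### Exactness

The bi-infinite paths of $\tilde G$ are the oriented lines of T. Stabilizers of vertices and edges of T are finite. So an element of infinite order translates a unique line [S, I.6.4], and an element of finite order translates none. By (Q), the cycles of G correspond bijectively to the conjugacy classes of elements of infinite order.

If a cycle lies in K, its label fixes the common endpoint of the arcs along its lift. That point is parabolic, so the label is parabolic.

Conversely, let g be parabolic with fixed point ξ, and let g translate the line $(\varepsilon_n)$ forward. Then g maps $\overline{I(\varepsilon_n)}$ into itself, and g⁻¹ maps $\overline{I(\bar\varepsilon_n)}$ into itself. Both closed arcs therefore contain ξ, so ξ is an endpoint of every $I(\varepsilon_n)$. By nesting, it is always the left endpoint or always the right one. Hence the cycle lies in K.

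Thus $G_K$ is exact.

### The tuple and (S1)

If a is neither a left nor a right turn, let $C_{b,a}$ consist of the inverses of the labels of the edges a→b, and put $P_{b,a}=\emptyset$.

Otherwise let $\tau_a=\tau_0\to\tau_1\to\cdots$ be the lifted K-path, with $\tau_j=(\varepsilon_j,\varepsilon_{j+1})$. Let q be the parabolic label of the K-cycle at a. An edge of $G_K$ leaving a lifts to a path $\tau_0\to\cdots\to\tau_j\to\tau$ whose last step is not in K.

Suppose γ ∈ Γ maps the end of one such path to the end of another. Then $\gamma\varepsilon_{j+1}=\varepsilon_{j'+1}$. Uniqueness of the preceding left or right turn gives $\gamma\tau_j=\tau_{j'}$, so γ ∈ ⟨q⟩. Hence the edges a→b, if there are any, form a single family with labels qⁿg, n ≥ 0. Put

$$C_{b,a}=\{g^{-1}\},\qquad P_{b,a}=\{q^{-1}\},\qquad g_{q^{-1}}=g^{-1}.$$

If there are no such edges, both sets are empty. The resulting structure tuple has graph $G_K$.

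Iterating (2) gives the partition in (S1), except possibly for points that follow the K-path forever. Such points lie in $\bigcap_nq^nI_a$. This set is empty, because q is parabolic, fixes an endpoint of the open arc $I_a$, and maps $I_a$ into itself. Each $P_{b,a}$ has at most one element, so (S1) holds.

### Property (S3)

For a turn τ = (ε,ε′), call an endpoint of I(τ) *tight* if it is also an endpoint of I(ε), and *loose* otherwise. We enlarge $\overline{I(\tau)}$ equivariantly to an open arc U(τ).

First extend at each loose endpoint by a short closed arc contained in I(ε). We claim that the extensions at tight endpoints can then be chosen so short that

$$\overline{U(\tau)}\subset U(\sigma)\cap I(\varepsilon)\quad\text{for every edge }\sigma=(\varepsilon,\varepsilon')\to\tau=(\varepsilon',\varepsilon'')\text{ not in }K.\tag{3}$$

Indeed, I(τ) and its loose extensions lie in I(ε′), which is contained in U(σ) ∩ I(ε). A tight endpoint of τ is a loose endpoint of σ, because the edge is not in K. So it has a neighbourhood, already fixed, inside U(σ) ∩ I(ε). There are only finitely many conditions modulo Γ, which proves the claim. By (T1), we may also require that each $\overline{U(\tau)}$ omit a limit point.

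Consider a lifted edge $\tau_0\to\cdots\to\tau_j\to\tau$ of $G_K$.

- If j = 0, which occurs finitely often, (3) gives $\overline{U(\tau)}\subset U(\tau_0)$.
- If j ≥ 1, (3) gives $\overline{U(\tau)}\subset I(\varepsilon_j)\subset I(\tau_0)$.

So all these arcs lie in one compact subarc of $U(\tau_0)$. They also lie in $I(\varepsilon_0)$, which omits the fixed point of q.

Each $\overline{U(\tau)}$ omits a limit point, so powers of hyperbolic elements move it into any neighbourhood of any given limit point. Choose the representatives $\tau_a$ so that the arcs $\overline{U(\tau_a)}$ are pairwise disjoint and lie in ℝ. Let $E_a$ be the Euclidean disc with diameter $U(\tau_a)$. Inclusions of arcs give inclusions of the discs they span, so (S3) holds.

### Property (S2)

The label g of a closed path at a has $g^+\in E_a$. The discs are disjoint, so g determines a. It also determines the path, since T is a tree and so there is only one path from $\tau_a$ to $g\tau_a$. Thus different closed paths have different labels.

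A cycle of length n that is the m-th power of a primitive cycle has exactly n/m rotations. Together with exactness, this gives (S2). ∎

## 5. Proof of Theorem 1(b)

Let Γ be cocompact, and suppose that G is finite, contracting and exact. We will cover S¹ by countably many compact totally disconnected sets, contradicting Baire's theorem.

**Step 1: paths are quasi-geodesics.** Each map $g_e:E_b\to E_a$ has relatively compact image. So these maps contract the Poincaré metrics by a uniform factor θ < 1. Fix points $z_b\in E_b$. Then $|g_w'(z_b)|\le C\theta^n$ for every path w of length n ending at b.

If (c,d) is the bottom row of $g_w$, this derivative equals $|cz_b+d|^{-2}$. Hence $\|g_w\|^2=2\cosh d(i,g_wi)$ grows at least exponentially in n. There are therefore constants c₁, c₂ > 0 with

$$c_1n-c_2\le d(i,g_wi)\le c_2n.$$

For an infinite path x, write x|n for its first n edges. The points $g_{x|n}i$ form a quasi-geodesic with uniform constants. By the Morse lemma they converge to a point ξ(x) ∈ S¹, which depends continuously on x.

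Let $\Sigma_a$ be the set of infinite paths that start at a and stay in the strongly connected component of a. It is compact and totally disconnected.

**Step 2: the sets $\gamma\,\xi(\Sigma_a)$, γ ∈ Γ, cover S¹.** Given η ∈ S¹, choose hyperbolic elements $g_j$ with $g_j^+\to\eta$ and $g_j^-\to\eta'\ne\eta$. Their axes all meet one compact set. Write $g_j=\gamma_jg_{w_j}\gamma_j^{-1}$ with $w_j$ a closed path.

The $\gamma_j$-translate of the bi-infinite quasi-geodesic defined by $w_j$ is at uniformly bounded Hausdorff distance from the axis of $g_j$. After rotating $w_j$ and changing $\gamma_j$ accordingly, we may therefore assume that the points $\gamma_ji$ are bounded.

Pass to a subsequence along which $\gamma_j=\gamma$, all $w_j$ start at one vertex a, and $w_j^\infty\to x\in\Sigma_a$. Since $g_j^+=\gamma\xi(w_j^\infty)$, we get η = γξ(x).

**Step 3: ξ is injective on $\Sigma_a$.** This step adapts the "no diamonds" argument of symbolic dynamics [LM, §8.1]. Suppose that x ≠ y and ξ(x) = ξ(y). After deleting a common prefix and renaming a, we may assume that their first edges differ.

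The two quasi-geodesics stay a bounded distance apart. So there are m(n) → ∞ such that $g_{x|n}^{-1}g_{y|m(n)}$ takes only finitely many values. By the pigeonhole principle, there are β ∈ Γ, nonempty prefixes p of x and q of y, and nonempty closed paths u and v following p and q, such that

$$g_p\beta=g_q,\qquad g_pg_u\beta=g_qg_v.$$

It follows that $g_u\beta=\beta g_v$. By exactness, v is a rotation of u, say $u=u_1u_2$ and $v=u_2u_1$. Then $\beta g_{u_1}^{-1}$ commutes with $g_u$.

Write $u=u_0^k$ with $u_0$ primitive. By exactness $g_{u_0}$ is primitive, so it generates the centralizer of $g_u$. Hence $\beta=g_{u_0}^jg_{u_1}$ for some j ∈ ℤ. Choose N ≥ 0 with j + kN ≥ 0. The paths

$$p\,u_0^{\,j+kN}u_1\qquad\text{and}\qquad q\,v^N$$

end at the same vertex. They also have the same label, because $g_pg_u^N\beta=g_p\beta g_v^N=g_qg_v^N$.

Append to both the same path back to a. We obtain closed paths w, w′ at a with equal labels and different first edges. By exactness they are rotations of each other, so they have a common length L.

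The $2^M$ concatenations of M blocks from {w,w′} are distinct closed paths with the same label. By exactness they are all rotations of one path of length ML. So $2^M\le ML$ for every M, which is false.

**Conclusion.** By Step 3, each $\xi(\Sigma_a)$ is compact and totally disconnected, hence nowhere dense. This contradicts Step 2 by Baire's theorem. So no finite contracting Γ-graph is exact.

Now let a finite contracting graph code every hyperbolic class. Its cycles have hyperbolic labels by Step 1. Choose one cycle for each primitive class; these cycles are necessarily primitive. Since the graph is not exact, some primitive cycle has not been chosen. By (1), for large real s, $\det(1-\mathcal L_{s,1})$ equals $Z_{\Gamma,1}(s)$ times a nonempty product of factors in (0,1). This proves (b).

Finally, a cocompact group has no parabolic elements. The graph of a strict approach would therefore be finite. It would be contracting by (S3), and it would code every hyperbolic class by (S2). Then (b) contradicts Theorem FP. This completes the proof of Theorem 1. ∎

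## 6. Proof of Theorem 2

We build a Markov partition whose boundaries lie on the stable and unstable leaves of one closed orbit. This idea is classical; compare Ratner [Ra]. We then remove the miscounted cycles by acceleration. A related cancellation, written as a quotient of two determinants, appears for Hecke triangle groups in [MMS].

Put X = Γh⁺ and Y = Γh⁻. Both sets are countable and dense in S¹. Give the unit tangent bundle of ℍ the coordinates (x,y,t), where x is the forward endpoint, y is the backward endpoint, and the geodesic flow translates t. The *line* (x,y) is *generic* if x ∉ X and y ∉ Y.

A *rectangle* is a product I×J of disjoint nondegenerate closed arcs with ∂I ⊂ X and ∂J ⊂ Y. A *plate* Π is the graph of a continuous function t over a rectangle $I_\Pi\times J_\Pi$.

### Step 1: well-separated plates

**Lemma 5.** *There are δ ∈ (0,½) and a family of plates, permuted freely by Γ with finitely many orbits, such that:*

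*(i) the plates are disjoint, and each line meets them in a bi-infinite sequence with time gaps in [δ,2];*

*(ii) the footpoints in ℍ of each plate form a set of diameter at most δ/2.*

*Proof.* Γ acts freely, properly and cocompactly on the unit tangent bundle. Cover the bundle by the translates of finitely many boxes $F_i=R_i\times[t_i,t_i+\eta_i]$. Here $R_i$ is a rectangle, $0<\eta_i\le1$, and $F_i$ is disjoint from its nontrivial translates.

Let $F_i^+$ be $F_i$ with its time interval extended by 1 at each end. Let M bound the number of translates of boxes that meet any one $F_i^+$. Choose δ < ½ with $(16M+16)\delta<\min\eta_i$. Take it also so small that no flow segment of length at most δ joins a box to one of its nontrivial translates.

Treat the boxes in order. We subdivide $R_i$ by a grid, place over each small rectangle a plate of constant height in $F_i$, and add all Γ-translates of these plates. The grid and the heights are chosen as follows.

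A line meets at most four plates from each translate of an earlier box. So over a point $r\in R_i$, the earlier plates meet $F_i^+$ in a set $H_r$ of at most 4M heights. By compactness, over some neighbourhood of r, all heights of earlier plates in $F_i^+$ lie within δ of $H_r$. Take the grid so fine that each small rectangle lies in such a neighbourhood and (ii) holds at every height.

Choose the heights one at a time. Avoid the 2δ-neighbourhood of the relevant $H_r$, and the δ-neighbourhoods of the heights already given to the at most eight adjacent rectangles. The excluded set has measure at most $(16M+16)\delta<\eta_i$, so a choice exists.

The gaps are then at least δ. Every vector is within flow time 1 of a plate, so the gaps are at most 2. ∎

### Step 2: finitely many cuts

Write $\Pi\to_x\Pi'$ if some line with forward endpoint x meets Π and next meets Π′. Let $X_\Pi$ be the set of x for which there is a chain

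$$\Pi_0\to_x\cdots\to_x\Pi_n=\Pi,\qquad n\ge0,\quad x\in\partial I_{\Pi_0}.$$

Then $\partial I_\Pi\subset X_\Pi\subset X$. We claim that $X_\Pi$ is finite.

For x = γh⁺, let $A_x$ be the axis of γhγ⁻¹. There are only finitely many pairs $(\Pi_0,x)$ with $x\in\partial I_{\Pi_0}$ modulo Γ. So the footpoints of $\Pi_0$ lie within a uniform distance of $A_x$.

Normalize so that x = ∞ and $A_x=i\mathbb R_{>0}$. For j < n, let $z_j$ be the footpoint at which the chain leaves $\Pi_j$. Let $z_n$ be a footpoint of Π. Lemma 5 gives

$$\operatorname{Im}z_{j+1}\ge e^{\delta/2}\operatorname{Im}z_j,\qquad d(z_j,z_{j+1})\le3.$$

We thus have $|\operatorname{Re}z_0|\le C\operatorname{Im}z_0$ and $|\operatorname{Re}(z_{j+1}-z_j)|\le C\operatorname{Im}z_{j+1}$. Summing a geometric series gives $|\operatorname{Re}z_n|\le C'\operatorname{Im}z_n$, with C′ independent of the chain.

So $A_x$ passes within a uniform distance of the footpoints of Π. The translates of the axis of h form a locally finite family, which proves the claim.

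Reversing time defines finite sets $Y_\Pi$ with $\partial J_\Pi\subset Y_\Pi\subset Y$. If a line (x,y) meets Π and next meets Π′, then by construction

$$x\in X_\Pi\Rightarrow x\in X_{\Pi'},\qquad y\in Y_{\Pi'}\Rightarrow y\in Y_\Pi.\tag{4}$$

### Step 3: the Markov property

A *cell* c = (Π,I,J) is the part of Π over I×J, where I is a component of $I_\Pi\setminus X_\Pi$ and J is a component of $J_\Pi\setminus Y_\Pi$. A generic line meets a bi-infinite sequence of cells, its *itinerary*. Let $\tilde G$ have the cells as vertices, with an edge c→c′ if c′ immediately follows c in some itinerary.

**Lemma 6.** *If (Π,I,J)→(Π′,I′,J′), then I′ ⊂ I and J ⊂ J′. Every generic line in I′×J meets these two cells consecutively.*

*Proof.* Let (x₀,y₀) be a generic line realizing the edge. For y ∈ J, let Π(y) be the next plate after Π on the line (x₀,y). By (4), $y\notin Y_{\Pi(y)}$. Also x₀ ∉ X. So the line crosses Π(y) in its interior.

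The plates are compact, disjoint and locally finite. Hence Π(y) is locally constant, and so it equals Π′ throughout J. As J is connected and avoids $Y_{\Pi'}$, we get J ⊂ J′.

Now fix any y ∈ J∖Y, and apply the same argument backward in time along I′×{y}. The plate preceding Π′ is always Π, and I′ ⊂ I. ∎

For a path $c_0\to\cdots\to c_n$, with $c_j=(\Pi_j,I_j,J_j)$, it follows that

$$\text{every generic line in }I_n\times J_0\text{ meets }c_0,\dots,c_n\text{ consecutively.}\tag{5}$$

In particular $\tilde G$ has no closed paths. Let G be its quotient, which is finite by Lemma 5 and Step 2. Write $I_a$ for the first arc of the representative cell at a.

### Step 4: G is contracting

Measure derivatives on S¹ in the visual metric from a point o ∈ ℍ. Then

$$-\log|g'(x)|=\lim_{z\to gx}\big(d(o,z)-d(go,z)\big).$$

Let w be a path of length n ending at b, and let $x\in I_b\setminus X$. By (5), some line with forward endpoint $g_wx$ passes uniformly close to o and, at least nδ later, uniformly close to $g_wo$. Hence $|g_w'|\le Ce^{-n\delta}$ on $\overline{I_b}$.

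Choose θ < 1 and N such that $|g_w'|<\theta^N$ on $\overline{I_b}$ for all paths w of length N ending at b, for every b. Put

$$\rho_b(x)=\max\{\theta^{-|w|}|g_w'(x)|:\ w\text{ ends at }b,\ 0\le|w|<N\}.$$

This function is continuous and at least 1. For each edge e: a→b, we have

$$\rho_a(g_ex)\,|g_e'(x)|\le\theta\rho_b(x)\quad\text{near }\overline{I_b}.$$

Indeed, the left side is θ times a maximum over paths ending in e. The terms of length less than N occur in $\rho_b$, and the terms of length N are less than 1.

Let $U_a$ be the r-neighbourhood of $\overline{I_a}$ in the metric $\rho_a|dx|$, with r small. Since $g_eI_b\subset I_a$, we get $g_e\overline{U_b}\subset U_a$. Change representatives so that no $\overline{U_a}$ contains ∞. The discs with diameters $U_a$ show that G is contracting.

### Step 5: the cycles of G

Suppose g translates a bi-infinite path $(c_n)$ forward. By Step 4, g is hyperbolic and $g^+\in\overline{I_n}$ for all n. By Lemma 6, g⁻¹ maps $\overline{J_n}$ into itself. This arc is disjoint from $\overline{I_n}$, so it contains g⁻.

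Stabilizers of hyperbolic fixed points are cyclic. Hence each of the conditions g⁺ ∈ X and g⁻ ∈ Y holds exactly when g is conjugate to a positive power of h.

For every other hyperbolic g, the axis is generic, and g translates its itinerary forward. By (5), any path that g translates forward equals this itinerary. By (Q), the class [g] is coded exactly once.

Now consider a path translated forward by hᵏ, with k ≥ 1. Each $I_n$ contains a punctured one-sided neighbourhood of h⁺. Since these arcs are nested, one side works for all n. The same holds for the $J_n$ at h⁻. So there is a quadrant at (h⁺,h⁻) with the following property: each finite piece of the path is followed by all generic lines in that quadrant sufficiently near its corner.

Two paths $(c_n)$ and $(c'_n)$ with a common quadrant agree up to shift. Indeed, for each n their pieces indexed by [−n,n] occur in one itinerary. The time between $c_0$ and $c'_0$ is bounded independently of n. So for large n the pieces overlap, with $c'_0=c_j$ for a fixed j. Letting n → ∞ proves the assertion.

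There are therefore at most four such paths, for all k together. Since h preserves each quadrant, it preserves each path. Thus the classes [hᵏ], k ≥ 1, are coded only by the powers of at most four *exceptional* primitive cycles, each of which codes [h].

### Step 6: removing the exceptional cycles

Replace G by its m-block graph. Its vertices are the paths of length m, each carrying the disc of its initial vertex. A path $e_1\cdots e_{m+1}$ gives an edge from $e_1\cdots e_m$ to $e_2\cdots e_{m+1}$ with label $g_{e_1}$. The new graph is contracting and has the same cycles and coded classes.

Finitely many distinct periodic sequences are distinguished by sufficiently long initial segments. So for large m, the exceptional cycles become vertex-disjoint simple cycles. Let K be the set of their edges.

Let G′ be the disjoint union of $G_K$ and one loop labelled h. Give the loop a small disc about h⁺, first replacing h by a conjugate if h⁺ = ∞. By Step 5 and §2, G′ is exact and its edges have the stated form. It is contracting, because the image belonging to an accelerated edge lies in the image belonging to its first step.

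Write the transfer operator of G as $\mathcal K_s+\mathcal M_s$, where $\mathcal K_s$ collects the edges of K. Let $\mathcal H_s$ be the operator of the loop. All three are entire families of nuclear operators of order 0.

At most one K-path of each length leaves any vertex. So Step 4 gives

$$\|\mathcal K_s^j\|\le C(s)\Big(e^{-\delta\operatorname{Re}s}\max_e\|\chi(g_e)^{-1}\|\Big)^j\qquad(\operatorname{Re}s>0).$$

Here the derivative bound extends from the arcs to the discs: a K-path is a power of a hyperbolic loop followed by a bounded remainder, and the closed disc omits the loop's repelling fixed point. For large Re s, the transfer operator of G′ is therefore

$$\mathcal L_{s,\chi}=\Big(\sum_{j\ge0}\mathcal M_s\mathcal K_s^j\Big)\oplus\mathcal H_s=\mathcal M_s(1-\mathcal K_s)^{-1}\oplus\mathcal H_s.$$

By the analytic Fredholm theorem, this extends to a meromorphic family on ℂ of nuclear operators of order 0. Multiplicativity of the determinant gives

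$$\det(1-\mathcal L_{s,\chi})=\frac{\det(1-\mathcal K_s-\mathcal M_s)}{\det(1-\mathcal K_s)}\,\det(1-\mathcal H_s).$$

Apply (1) to the three finite graphs on the right. The exceptional cycles cancel, and each primitive hyperbolic class remains exactly once. Inversion permutes these classes and preserves ℓ, so the product equals $Z_{\Gamma,\chi}(s)$. ∎
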